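\documentclass{amsart}
\usepackage[a4paper, top=2cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Perf}{\mathcal{P}\!\mathit{erf}}
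\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tf}{[\tfrac{1}{p}]}

\begin{document}

\title[Galois representations via Hodge--Tate stacks: a short proof]{Semilinear Galois representations via Hodge--Tate stacks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ansch\"utz, Heuer and Le Bras described all v-vector bundles and v-perfect complexes on a $p$-adic field by means of the Hodge--Tate stacks of its finite extensions. We give a short proof of their theorem. It needs no period ring, no Sen theory for the Kummer tower and no calculation of a Galois $H^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued extension of $\Q_p$ with perfect residue field, let $C$ be the completion of an algebraic closure $\Kbar$, and put $G_K=\Gal(\Kbar/K)$. The category $\Rep_C(G_K)$ of finite dimensional $C$-vector spaces with a continuous semilinear $G_K$-action is the category of vector bundles on the v-site $\Spa(K)_v$. In \cite{AHLB}, it is described in terms of the Hodge--Tate stacks of Drinfeld and Bhatt--Lurie. The proof starts from Bhatt--Lurie's presentation of these stacks and from Sen's decompletion theorem, and adds a substantial calculation. This note is about the following question.

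\begin{question}
Given the results of Bhatt--Lurie and Sen, how much has to be calculated?
\end{question}

We show that it is enough to know the Galois representation attached to one line bundle, the Breuil--Kisin twist. This representation is $C(1)$, essentially by definition.

To state the theorem, let $L/K$ be a finite Galois extension in $\Kbar$ and set
\[
X_L=\Spf(\O_L)^{\HT},\qquad Y_L=[X_L/\Gal(L/K)],\qquad \Sigma_L=\Z+\delta_L^{-1}\m\subseteq \Kbar .
\]
Here $\m$ is the maximal ideal of $\O_{\Kbar}$, and $\delta_L$ is the different of $\O_L$ over the Witt vectors of its residue field. A perfectoid ring is its own Hodge--Tate stack. Hence every affinoid perfectoid $\Spa(S,S^+)$ over $L$ gives a canonical point $\Spf(S^+)\to X_L$. Pulling back to these points and inverting $p$ defines a functor $\alpha_L$, and the same construction on $\Gal(L/K)$-equivariant objects defines a functor $\alpha_{L/K}$:
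\[
\alpha_L\colon \Perf(X_L)\tf\to \Perf(\Spa(L)_v),\qquad
\alpha_{L/K}\colon \Perf(Y_L)\tf\to \Perf(\Spa(K)_v).
\]
Both are exact and symmetric monoidal. The following statement contains \cite[Theorems 1.2, 1.3(1) and 1.5]{AHLB}.

\begin{theorem}\label{t:main}
\leavevmode
\begin{enumerate}
\item The functor $\alpha_{L/K}$ is fully faithful. A complex lies in its essential image if and only if all Sen weights of its cohomology lie in $\Sigma_L$. Vector bundles on $Y_L$ correspond to the objects of $\Rep_C(G_K)$ with Sen weights in $\Sigma_L$.
\item As $L/K$ runs through the finite Galois extensions in $\Kbar$, these functors give equivalences
\[
2\text{-}\varinjlim_{L}\Vect(Y_L)\tf\xrightarrow{\ \sim\ }\Rep_C(G_K),\qquad
2\text{-}\varinjlim_{L}\Perf(Y_L)\tf\xrightarrow{\ \sim\ }\Perf(\Spa(K)_v).
\]
\end{enumerate}
\end{theorem}

The description of $\Perf(X_K)\tf$ by linear algebra, \cite[Theorem 1.3(2)]{AHLB}, follows from the same argument (Corollary~\ref{c:beta}).

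\subsection{The approaches via period rings and the Kummer tower}
For absolutely unramified $K$, Bhatt--Lurie \cite[\S3.9]{BLa} relate $X_K$ to Sen theory. In that case the $q$-de Rham prism is available, and it is adapted to the cyclotomic tower. In general one has to use a Breuil--Kisin prism, which is adapted to a Kummer tower instead.

Ansch\"utz--Heuer--Le Bras deal with this in three steps \cite[\S\S3.1--3.3]{AHLB}. They compute the Galois action on a period ring $B_{\mathrm{en}}$, they compare $B_{\mathrm{en}}$ with a cyclotomic variant, and they prove $R\Gamma(G_K,B_{\mathrm{en}})=K$ by inverting infinite matrices with the help of Tate's estimates. The method of period rings is extended to smooth formal schemes in \cite{AHLB2}.

For vector bundles and $L=K$, the theorem has also been proved on the prismatic site. Min--Wang \cite{MW} compute the Galois cocycle of a Hodge--Tate crystal and conjecture a formula for its Sen operator. Gao \cite{Gao} proves this formula by constructing a Sen theory over the Kummer tower, using locally analytic vectors for a $2$-dimensional Lie group. See \cite{MW2} and \cite{GMW} for the comparison of cohomology and for logarithmic versions. More recently, \cite{ALBRCS} has established a related equivalence for a different object, the analytic Hodge--Tate stack, as part of a general theory of analytic prismatization.

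\subsection{An approach via the Breuil--Kisin twist}
Our proof rests on three observations.

First, the Galois cocycle need not be computed. The stack $X_L$ classifies torsors under a group with a character $t$, and every representation of this group has the form $t^\theta$ for an endomorphism $\theta$. So only the image of the cocycle under $t$ matters. This image is the cocycle of the Breuil--Kisin twist, hence is cohomologous to the cyclotomic character. It follows that $\theta$ is the Sen operator, which gives full faithfulness on vector bundles.

Second, the essential image on vector bundles is closed under direct summands. By averaging, it therefore suffices to find a given representation as a direct summand after restriction to an open subgroup. There it is determined by a single matrix.

Third, the image is cut out by a condition on eigenvalues, so it is closed under extensions. This forces $\alpha_{L/K}$ to be bijective on $\mathrm{Ext}^1$. Both sides have cohomological dimension at most one, and the derived statement follows. This replaces the calculation of $R\Gamma(G_K,B_{\mathrm{en}})$.

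\begin{remark}
We quote the presentation of $X_L$ (Theorem~\ref{t:BL}), the existence and functoriality of Sen's operator (Theorem~\ref{t:Sen}), the equality $C^{G_L}=L$, and standard descent results on perfectoid spaces (\S\ref{s:vec}). All of these are also inputs of \cite{AHLB}. There, Sen's theorem enters only for the essential image, whereas we use it for full faithfulness too. We use no result of \cite{AHLB,AHLB2,ALBRCS,Gao,GMW,MW,MW2}, and no comparison of Sen cohomology with Galois cohomology.

Several steps are adapted from earlier work and are reproved here. The recursion in Proposition~\ref{p:senmod} is due to Min--Wang \cite{MW}. The resolution in Lemma~\ref{l:cd} is that of \cite[Proposition 3.5.11]{BLa} and \cite[\S2.2]{AHLB}. Proposition~\ref{p:operator} is Gao's theorem, and the change of basis by $z^\theta$ in our proof of it comes from \cite[\S4]{AHLB}, where it is applied to the explicitly computed cocycle. Deducing full faithfulness on vector bundles from a comparison of Sen operators is the strategy of \cite[\S3.9]{BLa} and \cite{Gao}. Lemma~\ref{l:formal} is a standard kind of d\'evissage.
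\end{remark}

\subsection{Plan of the paper}
Section~\ref{s:stack} treats the stack alone. Section~\ref{s:galois} identifies the Sen operator of a vector bundle. Section~\ref{s:main} proves Theorem~\ref{t:main}, first for vector bundles and then for complexes.

\subsection*{Notations}
\begin{enumerate}
\item Throughout, $L/K$ is a finite Galois extension, and $q\colon X_L\to Y_L$ is the quotient map. It is a finite \'etale $\Gal(L/K)$-torsor.
\item $\chi$ is the cyclotomic character.
\item $\mathcal C\tf$ has the same objects as $\mathcal C$, with $p$ inverted on morphisms.
\item For a square matrix $\theta$ over $\Kbar$ we put
\[
y^\theta=\sum_{n\ge0}\binom{\theta}{n}(y-1)^n=\exp(\theta\log y).
\]
If $r$ is large enough in terms of $\theta$, both series converge on $1+p^r\O_C$, and $y\mapsto y^\theta$ is a homomorphism on this group.
\end{enumerate}

\section{Vector bundles and complexes on the Hodge--Tate stack}\label{s:stack}

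\subsection{Recollections on the presentation of Bhatt--Lurie}\label{s:BL}
A bounded prism $(A,I)$ with a map $\O_L\to A/I$ defines a point $\Spf(A/I)\to X_L$, naturally in the prism \cite[Construction 3.10]{BLb}. The Breuil--Kisin twist $\O\{1\}$ is the line bundle on $X_L$ whose value on a Cartier--Witt divisor $I\to W(S)$ is $I\otimes_{W(S)}S$. Its pullback to $\Spf(A/I)$ is $I/I^2$, again naturally in the prism. We need two such points.

The perfect prism $(A_{\mathrm{inf}},J)$ with $A_{\mathrm{inf}}/J=\O_C$ gives the canonical $G_L$-equivariant point
\[
x\colon\Spf(\O_C)\to X_L,
\]
see \cite[Example 3.12]{BLb}. Thus $\alpha_L(\E)=x^*\E\tf$ in $\Rep_C(G_L)$ for a vector bundle $\E$.

Next, choose a uniformizer $\pi$ of $L$. Let $k_L$ be the residue field, let $E(u)\in W(k_L)[u]$ be the Eisenstein polynomial of $\pi$, and put $e=E'(\pi)$. Then $e$ generates $\delta_L$. The Breuil--Kisin prism $(W(k_L)[[u]],(E))$ gives a point
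\[
\rho\colon\Spf(\O_L)\to X_L.
\]

\begin{theorem}[{Bhatt--Lurie \cite[Proposition 9.5, Example 9.6]{BLb}}]\label{t:BL}
The point $\rho$ identifies $X_L$ with the fpqc classifying stack over $\Spf(\O_L)$ of the group
\[
G=\mathrm{Aut}(\rho)=\{(t,a)\in\mathbb G_m^\sharp\ltimes\mathbb G_a^\sharp\mid t-1=ea\}.
\]
The component $t$ gives the action on the underlying Cartier--Witt divisor.
\end{theorem}

Concretely, $G=\Spf(R)$ with
\[
R=\widehat{\bigoplus_{n\ge0}}\ \O_L\cdot\frac{a^n}{n!}\subseteq L[[a]],
\]
the group law is $a*b=a+b+eab$, and $G$ acts on $\rho^*\O\{1\}$ by the character $t=1+ea$.

\subsection{From vector bundles to Sen modules}

\begin{proposition}\label{p:senmod}
The category $\Vect(X_L)\tf$ is equivalent to the category of pairs $(N,\theta)$, where $N$ is a finite dimensional $L$-vector space and $\theta\in\End_L(N)$ has all eigenvalues in $\Sigma_L$. The pair attached to $\E$ has $N=\rho^*\E\tf$, and $G$ acts on $\rho^*\E$ by
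\begin{equation}\label{eq:U}
U(a)=\sum_{n\ge0}\binom{\theta}{n}(ea)^n .
\end{equation}
\end{proposition}

\begin{proof}
A vector bundle on $BG$ is a finite free $\O_L$-module $M$ with a series $U(a)=\sum_n A_na^n/n!$, where $A_n\in\End(M)$ tends to $0$, such that $A_0=1$ and $U(a*b)=U(a)U(b)$. Differentiating in $b$ at $b=0$ gives $(1+ea)U'(a)=U(a)A_1$. In terms of coefficients, $A_{n+1}=A_n(A_1-ne)$. With $\theta=A_1/e$ we get
\[
A_n=\prod_{i=0}^{n-1}e(\theta-i),
\]
which is \eqref{eq:U}. A linear map therefore commutes with $U$ if and only if it commutes with $\theta$. This proves full faithfulness. If $\lambda$ is an eigenvalue of $\theta$, then $\prod_{i<n}e(\lambda-i)\to0$. So some factor lies in $\m$, and $\lambda\in\Sigma_L$.

Conversely, let $(N,\theta)$ be a pair as in the statement, of dimension $d$. The eigenvalues of $e\theta$ are integral, so $e\theta$ preserves a lattice $M\subseteq N$. Define $A_n$ by the product above. The eigenvalues of $A_p$ lie in $\m$, so $A_p^d\in\pi\End(M)$ by Cayley--Hamilton. Any product of $pd$ consecutive factors $e(\theta-i)$ is congruent to $A_p^d$ modulo $p$. Hence $A_n\to0$. Finally, $U(a*b)=U(a)U(b)$ holds as an identity of power series, because $1+e(a*b)=(1+ea)(1+eb)$.
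\end{proof}

\subsection{D\'evissage of perfect complexes}\label{s:trunc}
We will use the following observation twice. Let $R^\bullet$ be a cosimplicial ring such that $R^0$ is a field or a discrete valuation ring, and such that all structure maps $R^0\to R^n$ are flat. An object $P^\bullet$ of $\varprojlim_\Delta\Perf(R^\bullet)$ satisfies $P^n=P^0\otimes_{R^0}R^n$ for each of these maps. Truncations of $P^0$ are perfect, and truncation commutes with flat base change. So termwise truncation defines a bounded $t$-structure on $\varprojlim_\Delta\Perf(R^\bullet)$. Its heart consists of the finitely generated $R^0$-modules with a descent datum.

\begin{lemma}\label{l:filtration}
Every $P\in\Perf(Y_L)\tf$ has a finite filtration whose $i$-th graded piece is isomorphic to $\E_i[-i]$ for a vector bundle $\E_i$.
\end{lemma}

\begin{proof}
The map $q\circ\rho$ is affine and faithfully flat. Its \v Cech nerve is therefore $\Spf(R^\bullet)$, where $R^0=\O_L$ and each $R^n$ is $p$-complete and $p$-torsion free. By flat descent $\Perf(Y_L)=\varprojlim_\Delta\Perf(R^\bullet)$, and the observation applies. Filter $P$ by its truncations. Each $H^i(P)$ is a finitely generated $\O_L$-module with a descent datum. By flatness, the descent datum preserves the torsion submodule. This subobject is killed by a power of $p$, and the quotient is a vector bundle $\E_i$.
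\end{proof}

In particular, let $F$ be an exact functor from $\Perf(Y_L)\tf$ to a category with a $t$-structure, and suppose that $F$ sends vector bundles to the heart. Then
\begin{equation}\label{eq:H}
H^i(FP)\cong F(\E_i).
\end{equation}

\begin{lemma}\label{l:cd}
If $\E,\E'$ are vector bundles on $Y_L$, then $\Hom(\E,\E'[i])\tf=0$ for $i\neq0,1$.
\end{lemma}

\begin{proof}
The higher cohomology of $\Gal(L/K)$ with coefficients in a $\Z_p$-module is killed by a power of $p$. By the Hochschild--Serre spectral sequence, it suffices to show that a vector bundle $\mathcal F$ on $X_L$ has cohomology only in degrees $0$ and $1$.

The sheaf $\rho_*\O$ corresponds to the regular representation $R$. The derivation $(1+ea)\frac{d}{da}$ of $R$ is translation invariant. It is surjective with kernel $\O_L$, because $1+ea$ is a unit and $\frac d{da}$ shifts the basis $a^n/n!$. This gives an exact sequence $0\to\O\to\rho_*\O\to\rho_*\O\to0$ on $X_L$. Tensor it with $\mathcal F$. Since $\rho$ is affine, the projection formula shows that $R\Gamma(X_L,\mathcal F)$ is the fiber of an endomorphism of the $\O_L$-module $\rho^*\mathcal F$.
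\end{proof}

\section{Galois actions via the Breuil--Kisin twist}\label{s:galois}

\subsection{Recollections on Sen's operator}

\begin{definition}
Let $V$ be a $d$-dimensional continuous semilinear $C$-representation of an open subgroup of $G_K$. A basis of $V$ is a \emph{Sen basis with matrix} $B\in M_d(\Kbar)$ if every $\sigma$ in some open subgroup acts on this basis by the matrix $\chi(\sigma)^B$.
\end{definition}

\begin{theorem}[{Sen \cite[Theorems 2--4]{Sen}}]\label{t:Sen}
Every such $V$ has a Sen basis. The $C$-linear endomorphism $\theta_V$ that has matrix $B$ in this basis does not depend on the Sen basis, and it is functorial in $V$.
\end{theorem}

In the usual language, after enlarging the base field, a Sen basis spans $D_{\mathrm{Sen}}(V)$ over the cyclotomic tower. The eigenvalues of $\theta_V$ are the \emph{Sen weights} of $V$. They do not change on restriction to an open subgroup. Note also that changing a Sen basis by an element of $\mathrm{GL}_d(\Kbar)$ gives a Sen basis with the conjugate matrix.

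\subsection{Comparison of the two operators}

\begin{proposition}\label{p:operator}
Let $\E\in\Vect(X_L)$ correspond to $(N,\theta)$, and let $V=\alpha_L(\E)$. There is a $C$-linear identification $V=N\otimes_LC$, natural in $\E$, with the following properties.
\begin{enumerate}
\item $G_L$ fixes $\ker(\theta)\subseteq N$ pointwise.
\item If $B$ is the matrix of $\theta$ in some basis of $N$, then $V$ has a Sen basis with matrix $B$. Moreover, $\theta_V=\theta\otimes1$.
\end{enumerate}
\end{proposition}

\begin{proof}
A compatible system $\pi^\flat$ of $p$-power roots of $\pi$ gives a map of prisms $W(k_L)[[u]]\to A_{\mathrm{inf}}$, $u\mapsto[\pi^\flat]$. It yields an isomorphism between $x$ and the base change $\rho_{\O_C}$ of $\rho$, and hence an identification $V=N\otimes_LC$.

Let $\sigma\in G_L$. Since $\rho$ is defined over $\O_L$, we have $\sigma^*\rho_{\O_C}=\rho_{\O_C}$. The equivariance isomorphism $\sigma^*x\cong x$ thus becomes an automorphism of $\rho_{\O_C}$, that is, a point $(t_\sigma,a_\sigma)\in G(\O_C)$. This point does not depend on $\E$, and
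\begin{equation}\label{eq:action}
\sigma\text{ acts on }V=N\otimes_LC\text{ by }U(a_\sigma)\circ(1\otimes\sigma).
\end{equation}
By \eqref{eq:U}, this proves (1).

Now apply \eqref{eq:action} to $\O\{1\}$. If $m_0$ generates $\rho^*\O\{1\}$, then $\sigma(m_0)=t_\sigma m_0$. On the other hand, $\alpha_L(\O\{1\})=(J/J^2)\tf$ is $C(1)$. Indeed, for a compatible system $\epsilon=(1,\zeta_p,\dots)$ of primitive roots of unity, the class of $[\epsilon]-1$ is a generator on which $G_L$ acts by $\chi$. Writing this generator as $zm_0$ with $z\in C^\times$, we find
\begin{equation}\label{eq:z}
t_\sigma\,\sigma(z)=\chi(\sigma)\,z .
\end{equation}

Return to $\E$, and choose $r\ge1$ such that $y\mapsto y^\theta$ is a homomorphism on $D=1+p^r\O_C$. As $\Kbar$ is dense in $C$, we can divide $z$ by an element of $\Kbar^\times$ to arrange that $z\in D$. Then \eqref{eq:z} still holds on an open subgroup $H\subseteq G_L$. Shrink $H$ so that $\chi(H)\subseteq D$. For $\sigma\in H$ we have $\sigma(z)\in D$, so $t_\sigma\in D$ by \eqref{eq:z}, and $U(a_\sigma)=t_\sigma^\theta$ by \eqref{eq:U}. For $m\in N$ it follows that
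\[
\sigma(z^\theta m)=t_\sigma^\theta\,\sigma(z)^\theta m=\chi(\sigma)^\theta\,z^\theta m.
\]
The automorphism $z^\theta$ of $V$ commutes with $\theta\otimes 1$. It therefore carries the given basis of $N$ to a Sen basis with matrix $B$, in which $\theta\otimes1$ also has matrix $B$. This proves (2).
\end{proof}

\begin{corollary}\label{c:ff}
The functor $\alpha_L\colon\Vect(X_L)\tf\to\Rep_C(G_L)$ is fully faithful.
\end{corollary}

\begin{proof}
The functor respects tensor products and duals, so it suffices to consider morphisms out of the unit object. By Proposition~\ref{p:senmod}, we must show that $V^{G_L}=\ker(\theta)$ in the notation above. An invariant vector is a morphism from the trivial representation, whose Sen operator is zero. Hence
\[
V^{G_L}\subseteq\ker(\theta_V)=\ker(\theta)\otimes_LC .
\]
By Proposition~\ref{p:operator}(1), $G_L$ acts on the right hand side through $C$ only. We conclude because $C^{G_L}=L$ \cite[\S3.3, Theorem 1]{Tate}.
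\end{proof}

\section{Semilinear representations and v-perfect complexes}\label{s:main}

\subsection{The case of vector bundles}\label{s:vec}
We begin with two standard facts about $\Spa(K)_v$.

First, perfect complexes satisfy v-descent on perfectoid spaces \cite[Theorem 2.1]{ALB}. So $\Perf(\Spa(K)_v)=\varprojlim_\Delta\Perf(R^\bullet)$, where $R^n$ is the ring of continuous maps $G_K^n\to C$. By \S\ref{s:trunc}, this category has a bounded $t$-structure with heart $\Rep_C(G_K)$.

Second, v-vector bundles on an affinoid perfectoid space come from finite projective modules and have no higher cohomology \cite[Theorem 17.1.3, Lemma 17.1.8]{SW}. The completed cyclotomic $\Z_p$-extension of $K$ is perfectoid. So the cohomology of a v-vector bundle on $\Spa(K)$ is the continuous cohomology of $\Z_p$ with values in a Banach space, and it vanishes in degrees $\geq 2$. Thus
\begin{equation}\label{eq:cd}
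\Hom(V,W[i])=0\qquad\text{for }V,W\in\Rep_C(G_K)\text{ and }i\ge2 .
\end{equation}

\begin{proposition}\label{p:vec}
The functor $\alpha=\alpha_{L/K}$ is an equivalence from $\Vect(Y_L)\tf$ onto the full subcategory of $\Rep_C(G_K)$ of objects with Sen weights in $\Sigma_L$.
\end{proposition}

\begin{proof}
We have $\alpha(\E)|_{G_L}=\alpha_L(q^*\E)$. Full faithfulness follows from Corollary~\ref{c:ff} by taking $\Gal(L/K)$-invariants. The weights of $\alpha(\E)$ lie in $\Sigma_L$ by Propositions~\ref{p:senmod} and~\ref{p:operator}. Conversely, let $V\in\Rep_C(G_K)$ have weights in $\Sigma_L$.

\subsubsection*{Step 1: The image is closed under direct summands}
An idempotent endomorphism of $\alpha(\E)$ has the form $\alpha(f)$. Its image is $H^0(\alpha(\fib(1-f)))$, and this comes from a vector bundle by \eqref{eq:H}.

\subsubsection*{Step 2: On an open subgroup, $V$ is a direct summand of an object $W$ of the image}
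Choose a Sen basis of $V$. Its matrix $B$ lies in $M_d(L')$ for some finite extension $L'/L$. Let $N$ be $(L')^d$ viewed as an $L$-vector space, and let $\theta$ be multiplication by $B$. Over $\Kbar$, the endomorphism $\theta$ is conjugate to the block diagonal matrix
\[
B'=\mathrm{diag}\big(\iota(B)\big)_{\iota\in\Hom_L(L',\Kbar)},
\]
where $\iota$ runs through the $L$-embeddings. One of the blocks is $B$. Since $\Sigma_L$ is Galois stable, all eigenvalues of $\theta$ lie in $\Sigma_L$. So $(N,\theta)$ comes from a vector bundle $\mathcal F$ on $X_L$. By Proposition~\ref{p:operator} and a change of basis over $\Kbar$, the representation $\alpha_L(\mathcal F)$ has a Sen basis with matrix $B'$. On an open subgroup, it therefore has $V$ as a direct summand.

Put $W=\alpha(q_*\mathcal F)$. As $q$ is finite \'etale, $q_*\mathcal F$ is a vector bundle and $\mathcal F$ is a direct summand of $q^*q_*\mathcal F$. Hence $\alpha_L(\mathcal F)$ is a direct summand of $W|_{G_L}$.

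\subsubsection*{Step 3: Averaging}
By Step 2, there are a finite Galois extension $K'/K$ and $G_{K'}$-equivariant maps $s\colon V\to W$ and $r\colon W\to V$ with $rs=\id_V$. The group $\Gal(K'/K)$ acts semilinearly on the $K'$-vector space $\Hom_{G_{K'}}(V,W)$. By Galois descent, we can write $s=\sum_{j=1}^nb_js_j$ with $b_j\in K'$ and $s_j\in\Hom_{G_K}(V,W)$. Put
\[
r_j=\frac1{[K':K]}\sum_{g\in\Gal(K'/K)}g\cdot(b_jr)\ \in\ \Hom_{G_K}(W,V).
\]
Averaging the identity $\sum_j(b_jr)s_j=\id_V$ gives $\sum_jr_js_j=\id_V$. So $V$ is a direct summand of $W^{n}$ in $\Rep_C(G_K)$, and Step 1 finishes the proof.
\end{proof}

\subsection{The case of perfect complexes}

\begin{lemma}\label{l:formal}
Let $\mathcal D$ be a stable $\infty$-category with a bounded $t$-structure, such that $\Hom(V,W[i])=0$ for all $V,W$ in the heart and all $i\ge2$. Let $\mathcal B$ be a full subcategory of the heart that is closed under extensions. Let
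\[
F\colon\Perf(Y_L)\tf\to\mathcal D
\]
be an exact functor that restricts to an equivalence $\Vect(Y_L)\tf\to\mathcal B$. Then $F$ is fully faithful, and its essential image consists of the objects with cohomology in $\mathcal B$.
\end{lemma}

\begin{proof}
By \eqref{eq:H}, every $FP$ has cohomology in $\mathcal B$. If $FP$ lies in the heart, then \eqref{eq:H} gives $\E_i=0$ for $i\ne0$, so $P$ is isomorphic to a vector bundle.

By Lemma~\ref{l:filtration} and the five lemma, full faithfulness reduces to the bijectivity of
\[
\Hom(\E,\E'[i])\tf\to\Hom(F\E,F\E'[i])
\]
for vector bundles $\E,\E'$ and $i\in\Z$. For $i=0$ this is assumed. For $i\ne0,1$, both sides vanish, by Lemma~\ref{l:cd} and the hypotheses on $\mathcal D$. It remains to treat $i=1$.

For injectivity, let $\xi\colon\E\to\E'[1]$ satisfy $F\xi=0$. Then $F(\fib(\xi))$ is a split extension of $F\E$ by $F\E'$. In particular it lies in the heart, so $\fib(\xi)$ is isomorphic to a vector bundle. The splitting therefore lifts to a section of $\fib(\xi)\to\E$, and $\xi=0$.

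For surjectivity, let $\eta\colon F\E\to F\E'[1]$ classify the extension $0\to F\E'\to W\to F\E\to0$. Since $W\in\mathcal B$, we may assume that the first arrow is $Fh$ for a morphism $h\colon\E'\to\E''$ in $\Vect(Y_L)\tf$. There is then an isomorphism $F(\cone(h))\cong F\E$ that identifies $\eta$ with the image of the boundary map $\cone(h)\to\E'[1]$. In particular, $\cone(h)$ is isomorphic to a vector bundle, so this isomorphism lifts to $\cone(h)\cong\E$. Thus $\eta$ lies in the image.

Since $F$ is exact and fully faithful, its essential image is closed under shifts and cones. It contains $\mathcal B$, hence every object with cohomology in $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By functoriality of $\theta_V$, the Sen weights of an extension are those of the subobject together with those of the quotient. So the representations with weights in $\Sigma_L$ are closed under extensions. Part (1) now follows from Proposition~\ref{p:vec}, \eqref{eq:cd} and Lemma~\ref{l:formal}.

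For $L\subseteq L'$, the functors $\alpha_{L/K}$ and $\alpha_{L'/K}$ are compatible with pullback along $Y_{L'}\to Y_L$, by functoriality of the Hodge--Tate stack. The functors in (2) are thus filtered colimits of fully faithful functors, and hence fully faithful. If $L$ contains $\mu_{p^n}$, then transitivity of the different gives $v_p(\delta_L)\ge n-\frac1{p-1}$. So every finite subset of $\Kbar$ lies in some $\Sigma_L$. The cohomology of a perfect complex has only finitely many Sen weights, and essential surjectivity follows from (1).
\end{proof}

\subsection{The description by linear algebra}
Finally, take $L=K$, so that $Y_K=X_K$. Consider the point $a=\varepsilon$ of $G(\O_K[\varepsilon]/\varepsilon^2)$, with higher divided powers equal to zero. For a complex $P$ on $X_K$, it acts on $\rho^*P\otimes_{\O_K}\O_K[\varepsilon]/\varepsilon^2$ as $1+\varepsilon\Theta$, for a natural endomorphism $\Theta$ of $\rho^*P$. This defines the exact functor
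\[
\beta_\pi\colon\Perf(X_K)\tf\to\Perf(K[\Theta]),\qquad P\mapsto(\rho^*P\tf,\Theta)
\]
of \cite{AHLB}.

\begin{corollary}\label{c:beta}
The functor $\beta_\pi$ is fully faithful. A complex lies in its essential image if and only if its cohomology is finite dimensional over $K$ and $\Theta^p-e^{p-1}\Theta$ is topologically nilpotent on it. For every $P\in\Perf(X_K)$ we have
\[
R\Gamma(\Spa(K)_v,\alpha_K(P))\cong R\Gamma(X_K,P)\tf\cong\fib\big(\Theta\colon\beta_\pi(P)\to\beta_\pi(P)\big).
\]
\end{corollary}

\begin{proof}
On vector bundles, $\Theta=e\theta$ by \eqref{eq:U}. By Proposition~\ref{p:senmod}, $\beta_\pi$ therefore identifies $\Vect(X_K)\tf$ with the finite dimensional $K[\Theta]$-modules on which $\Theta$ has eigenvalues in $e\Z+\m$. These are closed under extensions, and $K[\Theta]$ is a principal ideal domain. So Lemma~\ref{l:formal} applies.

We have the congruence of polynomials $T^p-e^{p-1}T\equiv\prod_{i=0}^{p-1}(T-ie)$ modulo $p$. Hence $\lambda\in\Kbar$ lies in $e\Z+\m$ if and only if $\lambda^p-e^{p-1}\lambda\in\m$; note that either condition forces $\lambda$ to be integral. This gives the stated form of the essential image. The last formula is the full faithfulness of $\alpha_K$ and $\beta_\pi$, applied to morphisms out of the unit object.
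\end{proof}

\end{document}
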